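\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[On the spectral functions of an inverse-square potential]
{On the spectral functions of an inverse-square potential:
a proof without Bessel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falomir, Muschietti and Pisani determined the expansions of the
resolvent and heat-kernel traces, and the poles of the
$\zeta$-function, for the self-adjoint extensions of
$-\partial_x^2+g(g-1)x^{-2}$ on $(0,1)$ with a Dirichlet condition at
$x=1$, where $\frac12<g<\frac32$. We give a short, self-contained proof
of their theorem, to all orders and with all constants. It uses no
asymptotic formula, integral representation or primitive of Bessel
functions. The exponents follow from one Riccati equation and Cauchy's
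inequality. The only constant left undetermined follows from a mean and
a variance.
\end{abstract}

\maketitle

\section{Introduction}

The one-loop divergences of a quantum field can be read from the
spectral functions of the operator $A$ which governs its fluctuations:
the trace of the resolvent, the heat-kernel trace $\Tr e^{-tA}$ and the
function $\zeta(s)=\Tr A^{-s}$ (see \cite{Vassilevich} for a review).
For a smooth elliptic boundary problem of second order, the powers of
$t$ in the heat-kernel expansion and the poles of $\zeta$ all lie in
$\frac12\mathbb Z$ \cite{Seeley}.

\medskip

An inverse-square potential can break this rule. The Friedrichs
extension of such operators was analyzed in \cite{BS}. For the other
extensions, Mooers \cite{Mooers} found a power of $t$ which depends on
the coupling, and whole sequences of coupling-dependent poles were found
in related models in \cite{FPW,FMPS}.

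Falomir, Muschietti and Pisani \cite{FMP} gave the complete answer for
the operator $-\partial_x^2+g(g-1)x^{-2}$ on a segment, with
$\nu=g-\frac12\in(0,1)$. Each extension other than the Friedrichs one is
labeled by a real number $\rho$. Its resolvent trace at $\lambda=-z$
contains the additional terms $\nu\rho^nz^{-1-\nu n}$. These produce
powers $t^{\nu n}$ in the heat-kernel trace, and simple poles of $\zeta$
at $s=-\nu n$ with residues $-\frac\nu\pi\rho^n\sin(\pi\nu n)$. The full
statement is given in Theorems \ref{thm-res} and \ref{thm-zeta} below.

\medskip

The proof in \cite{FMP} integrates two Green functions along the
diagonal with the help of hypergeometric primitives, and then inserts
Hankel's expansions of $J_{\pm\nu}$ and $J'_{\pm\nu}$. Kirsten, Loya and
Park \cite{KLP} recovered the result by writing the trace as the
logarithmic derivative of a characteristic function, and Fucci,
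Piorkowski and Stanfill \cite{FPS} developed that method for general
quasi-regular Sturm--Liouville operators. This is the simplest earlier
route known to us, and the closest to ours. It avoids the primitives,
but its decisive step, the expansion of the characteristic function, is
taken from the large-argument theory of Bessel functions. On the
half-line, \cite{FP} uses Krein's formula together with the connection
formula for $K_\nu$.

\medskip

Our purpose is to show that this theory is not needed, because the
positivity of two spectra already forces the expansion. For each of the
two scale invariant extensions, the resolvent trace solves, after a
change of variables, one and the same Riccati equation
\[
 u'+u^2=1+g(g-1)k^{-2}.
\]
A positive spectrum makes $u$ holomorphic and $o(k)$ in sectors of the
right half-plane. Cauchy's inequality then makes $u'$ negligible, and
the equation can be solved by iteration. The two solutions therefore
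agree to all orders, so the quotient of the two characteristic functions
is a constant times $z^\nu$, up to a rapidly decreasing error. The
unusual powers are the terms of a geometric series in this quotient. The
constant is read from the Taylor coefficients, by computing a mean and a
variance.

Besides the elements of operator theory and complex analysis, we use
only Hadamard's factorization theorem and three classical formulas for
$\Gamma$, each stated where it is needed. We need no eigenvalue
asymptotics, and we integrate no kernel along its diagonal.

\medskip

Several ingredients are borrowed. The boundary conditions and the
comparison with the two scale invariant extensions are those of
\cite{FMPS,FMP}. For the logarithmic derivative formula and its relation
to Hadamard's product see \cite{KLP,FPS,FPS2}. Riccati equations are a
known source of recursions for sums over Bessel zeros
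\cite{Kishore,GM}, and the asymptotic behavior of their solutions in
pole-free sectors is a classical subject (compare \cite{Steinmetz}). The
weights in Lemma \ref{lem-quot} form the Bessel distribution \cite{YK},
and we use them as Bernstein used the binomial distribution in his proof
of Weierstrass' theorem. The passage from the resolvent to the other two
spectral functions is standard \cite{GS}. Our contribution is the
argument of Section \ref{sec-asymp}, which puts these tools in the place
of Hankel's expansions.

\medskip

Section \ref{sec-op} introduces the extensions, and Section
\ref{sec-trace} computes the trace of their resolvents. Section
\ref{sec-asymp} derives its expansion, which Section \ref{sec-zeta}
transfers to the heat-kernel trace and the $\zeta$-function. Appendix
\ref{app}, which is not needed for the main result, applies the same
method to $g=\frac12$.

\section{The operator and its extensions}\label{sec-op}

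Fix $\frac12<g<\frac32$, put $\nu=g-\frac12$, and consider
\begin{equation}
 D_x=-\frac{d^2}{dx^2}+\frac{g(g-1)}{x^2}
\end{equation}
on $C_0^\infty(0,1)$. The domain of its adjoint consists of those
$\phi\in L_2(0,1)$ for which $\phi$ and $\phi'$ are locally absolutely
continuous on $(0,1]$ and $f=D_x\phi\in L_2(0,1)$. The functions $x^g$
and $x^{1-g}$ are square integrable and annihilated by $D_x$, so
variation of constants gives
\begin{equation}\label{var}
 \phi(x)=C_1[\phi]\,x^g+C_2[\phi]\,x^{1-g}
 -\frac1{2\nu}\int_0^x\left(x^gy^{1-g}-x^{1-g}y^g\right)f(y)\,dy .
\end{equation}
By the Cauchy--Schwarz inequality, the integral is $O(x^{3/2})$ and its
derivative is $O(x^{1/2})$. Hence the Wronskian
$W[\phi,\psi]=\phi\psi'-\phi'\psi$ of two such functions satisfies
\begin{equation}\label{W0}
 W[\phi,\psi](0^+)
 =2\nu\left(C_2[\phi]\,C_1[\psi]-C_1[\phi]\,C_2[\psi]\right).
\end{equation}

For real $(\alpha,\beta)\neq(0,0)$, let $D_x^{(\alpha,\beta)}$ be the
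restriction of the adjoint defined by
\begin{equation}\label{BC}
 \alpha\,C_1[\phi]+\beta\,C_2[\phi]=0,\qquad \phi(1)=0 .
\end{equation}
It is symmetric, by Eq.\ (\ref{W0}) and integration by parts. These are
the operators of \cite{FMP}, where $C_1$ and $C_2$ carry a common factor
which does not affect Eq.\ (\ref{BC}). The two scale invariant ones are
$D_x^D=D_x^{(0,1)}$ and $D_x^N=D_x^{(1,0)}$.

\medskip

With $(c)_n=c(c+1)\cdots(c+n-1)$, define for $a>-1$
\begin{equation}\label{Fa}
 F_a(z)=\sum_{n=0}^\infty\frac{(z/4)^n}{n!\,(1+a)_n}\,.
\end{equation}
For $a=\pm\nu$ we have
$D_x\,x^{\frac12+a+2n}=-4n(n+a)\,x^{\frac12+a+2n-2}$. Thus the two
functions $x^{\frac12+a}F_a(zx^2)$ form a basis of solutions of
$(D_x+z)\phi=0$, and both are square integrable. Up to a factor, the
only solution which obeys the boundary condition at the origin is
\begin{equation}
 L_z(x)=\beta\,x^gF_\nu(zx^2)-\alpha\,x^{1-g}F_{-\nu}(zx^2).
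\end{equation}
Its value at $x=1$ is the characteristic function
\begin{equation}\label{F}
 F(z)=\beta F_\nu(z)-\alpha F_{-\nu}(z)
 =\sum_{n=0}^\infty(\beta-\alpha q_n)\frac{(z/4)^n}{n!\,(1+\nu)_n}\,,
 \qquad q_n=\frac{(1+\nu)_n}{(1-\nu)_n}\,.
\end{equation}
The sequence $q_n$ is strictly increasing. Euler's limit formula,
$n!\,n^{c-1}/(c)_n\to\Gamma(c)$ for $c>0$, gives
\begin{equation}\label{kappa}
 \lim_{n\to\infty}\frac{q_n}{n^{2\nu}}
 =\kappa:=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\,.
\end{equation}

\begin{lem}\label{lem-sa}
The operator $D_x^{(\alpha,\beta)}$ is self-adjoint and has compact
resolvent. Its eigenvalues $\lambda_n$ are simple, and they are the
roots of $F(-\lambda)=0$.
\end{lem}

\begin{proof}
An eigenfunction with eigenvalue $\lambda$ is a multiple of
$L_{-\lambda}$ which vanishes at $x=1$. This gives the second assertion.

For the first, choose a real $z$ with $F(z)\neq0$. Let $R$ solve
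$(D_x+z)R=0$ with $R(1)=0$ and $R'(1)=-1$, so that $W[R,L_z]=F(z)$. For
$f\in L_2(0,1)$ put
\[
 \phi(x)=\frac1{F(z)}
 \left(R(x)\int_0^xL_zf\,dy+L_z(x)\int_x^1Rf\,dy\right).
\]
The map $f\mapsto\phi$ is Hilbert--Schmidt, since $L_z,R\in L_2(0,1)$.
We have $(D_x+z)\phi=f$ and $\phi(1)=0$. Also
$W[\phi,L_z](x)=\int_0^xL_zf\,dy$ tends to $0$ with $x$, and by Eq.\
(\ref{W0}) this is the boundary condition at the origin. So the
symmetric operator $D_x^{(\alpha,\beta)}+z$ is bijective, hence
self-adjoint, and its inverse is compact.
\end{proof}

\section{The spectrum and the trace of the resolvent}\label{sec-trace}

\begin{lem}\label{lem-trace}
The spectra of $D_x^D$ and $D_x^N$ are positive, and
$D_x^{(\alpha,\beta)}$ has at most one negative eigenvalue. Moreover,
$\sum_{\lambda_n\neq0}|\lambda_n|^{-p}<\infty$ for $p>\frac12$, and
\begin{equation}\label{T}
 T(z):=\Tr\big(D_x^{(\alpha,\beta)}+z\big)^{-1}
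 =\sum_n\frac1{\lambda_n+z}=\frac{F'(z)}{F(z)}\,.
\end{equation}
\end{lem}

\begin{proof}
The functions $F_{\pm\nu}$ are positive on $[0,\infty)$, which proves
the first claim. If $\alpha\neq0$, let $m$ be the least index with
$q_m\geq\beta/\alpha$. In the series for $F(z)/(\alpha z^m)$, negative
powers have positive coefficients and positive powers have negative
ones. This function is therefore strictly decreasing for $z>0$, and
vanishes there at most once.

The zeros of $F$ are simple. Indeed, a zero $z_0$ is real by Lemma
\ref{lem-sa}, and integrating $W[L_{z_0},L_z]'=(z-z_0)L_{z_0}L_z$ gives
\[
 (z-z_0)\int_0^1L_{z_0}L_z\,dx=-L_{z_0}'(1)\,F(z).
\]
Dividing by $z-z_0$ and letting $z\to z_0$, we see that $F'(z_0)\neq0$.

By Euler's limit formula and $4^nn!^2\geq(2n)!$, the Taylor coefficients
of $F$ are $O(n/(2n)!)$, so $F$ has order at most $\frac12$. Hadamard's
theorem \cite[\S\S8.22--8.24]{Titchmarsh} states that a nonzero entire
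function of order at most $\frac12$ has the form
$Cz^l\prod_n(1-z/z_n)$, where the $z_n$ are its nonzero zeros, and that
$\sum_n|z_n|^{-p}<\infty$ for $p>\frac12$. The logarithmic derivative of
this product is Eq.\ (\ref{T}).
\end{proof}

In particular, the traces for $D_x^D$ and $D_x^N$ are
$T_D=F_\nu'/F_\nu$ and $T_N=F_{-\nu}'/F_{-\nu}$. For $\alpha\neq0$,
Eqs.\ (\ref{F}) and (\ref{T}) give
\begin{equation}\label{comb}
 T=T_D+\tau\,(T_N-T_D),\qquad
 \tau=\left(1-\frac\beta\alpha\,\frac{F_\nu}{F_{-\nu}}\right)^{-1}.
\end{equation}
Since $F_a(-\mu^2)=\Gamma(1+a)(\mu/2)^{-a}J_a(\mu)$ by the definition of
$J_a$, this is the exact trace formula \cite[Eq.\ (5.5)]{FMP}.

\section{Asymptotic behavior of the trace of the resolvent}
\label{sec-asymp}

Write $z=k^2$ with $\Re k>0$, and take principal values for all powers.
Unless $k$ is declared real, limits and the symbols $O$, $o$, $\sim$
refer to $k\to\infty$, uniformly in each sector
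$|\arg k|\leq\frac\pi2-\varepsilon$. We write $O(k^{-\infty})$ for a
quantity which is $O(k^{-M})$ for every $M$.

Such estimates can be differentiated. If $h$ is holomorphic for
$\Re k>0$, then
\begin{equation}\label{Cauchy}
 h=O(k^m)\ \Longrightarrow\ h'=O(k^{m-1}),
\end{equation}
and likewise with $o$ in place of $O$. This is Cauchy's inequality on
the disc of center $k$ and radius $|k|\sin(\varepsilon/2)$, which lies
in the sector corresponding to $\varepsilon/2$.

\subsection{The scale invariant extensions}

For $a=\pm\nu$, the function $k^{\frac12+a}F_a(k^2)$ is the solution
$x^{\frac12+a}F_a(zx^2)$ taken at $z=1$, $x=k$. By Lemma
\ref{lem-trace} it has no zeros for $\Re k>0$. Its logarithmic
derivative
\begin{equation}\label{u}
 u_a(k)=\frac{\frac12+a}{k}+2k\,\frac{F_a'(k^2)}{F_a(k^2)}
\end{equation}
is therefore holomorphic there, and satisfies
\begin{equation}\label{Riccati}
 u'+u^2=1+\frac{g(g-1)}{k^2}\,.
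\end{equation}
Comparing coefficients, we find that Eq.\ (\ref{Riccati}) has exactly
one formal solution $\sum_{j\geq0}b_jk^{-j}$ with $b_0=1$, namely
\begin{equation}\label{b}
 b_1=0,\qquad b_2=\frac{g(g-1)}2,\qquad
 2b_{j+1}=j\,b_j-\sum_{i=1}^jb_i\,b_{j+1-i}\quad(j\geq2).
\end{equation}

\begin{lem}\label{lem-Ric}
Both $u_\nu$ and $u_{-\nu}$ have the asymptotic expansion
$\sum_{j\geq0}b_jk^{-j}$.
\end{lem}

\begin{proof}
Let $u=u_a$. For $\lambda>0$ we have
\[
 |\lambda+k^2|\geq\Re\big(e^{-i\arg k}(\lambda+k^2)\big)
 \geq(\lambda+|k|^2)\sin\varepsilon .
\]
So the series in Eq.\ (\ref{T}) shows that $T_D(k^2)$ and $T_N(k^2)$
tend to $0$, that is, $u=o(k)$. Then $u'=o(1)$ by Eq.\ (\ref{Cauchy}),
and $u^2\to1$ by Eq.\ (\ref{Riccati}). The part of a sector outside a
disc centered at $0$ is connected, so $u\to1$ or $u\to-1$. The limit is
$1$, because the last term of Eq.\ (\ref{u}) is positive for real $k$.

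Now fix $M\geq1$, and put $S=\sum_{j<M}b_jk^{-j}$ and $r=u-S$. The sum
$S$ satisfies Eq.\ (\ref{Riccati}) up to $O(k^{-M})$. Subtracting,
\[
 (u+S)\,r=-r'+O(k^{-M}),\qquad u+S\to2 .
\]
By Eq.\ (\ref{Cauchy}), $r=O(k^{-j})$ with $j<M$ implies
$r=O(k^{-j-1})$. Starting from $r=O(1)$, we reach $r=O(k^{-M})$.
\end{proof}

\subsection{The quotient of the characteristic functions}

\begin{lem}\label{lem-quot}
With $\kappa$ as in Eq.\ (\ref{kappa}),
\begin{equation}
 Q(k):=\left(\frac2k\right)^{2\nu}\frac{F_{-\nu}(k^2)}{F_\nu(k^2)}
 =\kappa+O(k^{-\infty}).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem-Ric}, $Q'/Q=u_{-\nu}-u_\nu=O(k^{-\infty})$. Integrate
along the circular arc from $k$ to $|k|$, and then along the real axis
to $+\infty$. This gives $Q=Q_\infty+O(k^{-\infty})$ for some constant
$Q_\infty$.

To find it, let $k$ be real. Denote by $\langle\,\cdot\,\rangle$ the
average over $n\geq0$ with the weights
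\begin{equation}\label{weights}
 w_n=\frac1{F_\nu(k^2)}\,\frac{(k/2)^{2n}}{n!\,(1+\nu)_n}\,,
\end{equation}
which are positive and sum to $1$. Then
\[
 Q=\left(\frac2k\right)^{2\nu}\langle q_n\rangle,\qquad
 \langle n\rangle=\frac{k\,u_\nu-g}2,\qquad
 \langle n(n+\nu)\rangle=\frac{k^2}4 .
\]
The first identity follows from the definition of $q_n$, the second from
Eq.\ (\ref{u}), and the third from $n(n+\nu)w_n=\frac14k^2w_{n-1}$.

Put $X=2n/k$. Since $u_\nu\to1$, we get $\langle X\rangle\to1$ and
$\langle X^2\rangle\to1$, hence $\langle(X-1)^2\rangle\to0$. As
$0<\nu<1$, the number $X^{2\nu}$ lies between $1$ and $X^2$. Therefore
\[
 \big|\langle X^{2\nu}\rangle-1\big|\leq\big\langle|X^2-1|\big\rangle
 \leq\big\langle(X-1)^2\big\rangle^{1/2}
 \big\langle(X+1)^2\big\rangle^{1/2}\longrightarrow0 .
\]
By Eq.\ (\ref{kappa}), for each $\delta>0$ there is a $C_\delta$ such
that $|q_n-\kappa n^{2\nu}|\leq\delta n^{2\nu}+C_\delta$ for all
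$n\geq0$. Averaging,
\[
 \big|Q-\kappa\langle X^{2\nu}\rangle\big|
 \leq\delta\,\langle X^{2\nu}\rangle+C_\delta\,(2/k)^{2\nu}.
\]
Letting $k\to\infty$ and then $\delta\to0$ gives $Q_\infty=\kappa$.
\end{proof}

\subsection{The general extension}

Set $c_2=-g/2$, and $c_j=b_{j-1}/2$ for all other $j\geq1$. For
$\alpha\neq0$, set
\begin{equation}\label{rho}
 \rho=\frac\beta\alpha\,\frac{4^\nu}{\kappa}
 =\frac\beta\alpha\,
 \frac{2^{2g-1}\,\Gamma(\frac12+g)}{\Gamma(\frac32-g)}\,.
\end{equation}

\begin{thm}\label{thm-res}
As $z\to\infty$, uniformly in each sector
$|\arg z|\leq\pi-\varepsilon$,
\begin{equation}\label{TD}
 T_D(z)\sim\sum_{j=1}^\infty c_j\,z^{-j/2}
 =\frac1{2z^{1/2}}-\frac g{2z}+\frac{g(g-1)}{4z^{3/2}}
 +\frac{g(g-1)}{4z^2}+\cdots
\end{equation}
and, for every extension with $\alpha\neq0$,
\begin{equation}\label{Tdiff}
 T(z)-T_D(z)=\frac{\nu}{z\,(1-\rho z^{-\nu})}+O(z^{-\infty})
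 \sim\nu\sum_{n=0}^\infty\rho^n\,z^{-1-\nu n}.
\end{equation}
\end{thm}

\begin{proof}
By Eq.\ (\ref{u}),
\[
 T_D=\frac{u_\nu}{2k}-\frac g{2k^2}\,,\qquad
 T_N-T_D=\frac\nu{k^2}+\frac{u_{-\nu}-u_\nu}{2k}\,.
\]
Lemma \ref{lem-Ric} now gives Eq.\ (\ref{TD}), and also
$T_N-T_D=\nu/z+O(z^{-\infty})$. Lemma \ref{lem-quot} gives
$1/\tau=1-\rho z^{-\nu}+O(z^{-\infty})$. Insert these two relations in
Eq.\ (\ref{comb}).
\end{proof}

The variables of \cite{FMP} are $\mu$ and
$\sigma=\operatorname{sign}\Im\mu$, with $k=-i\sigma\mu$. Then
$z=-\mu^2$ and $z^{-\nu}=e^{i\sigma\pi\nu}\mu^{1-2g}$, and we have
obtained their Eqs.\ (6.1)--(6.3), with $A_j(g,\sigma)=(i\sigma)^jc_j$.

\section{The heat-kernel trace and the $\zeta$-function}
\label{sec-zeta}

For $\Re s>\frac12$ let
$\zeta^{(\alpha,\beta)}(s)=\sum_{\lambda_n\neq0}\lambda_n^{-s}$, with
any fixed choice of logarithm for a negative eigenvalue. Write $\zeta^D$
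for $\zeta^{(0,1)}$.

\begin{thm}\label{thm-zeta}
Let $\alpha\neq0$. As $t\to0^+$,
\begin{equation}\label{heat}
 \Tr e^{-tD_x^D}\sim\sum_{j=1}^\infty
 \frac{c_j\,t^{\frac j2-1}}{\Gamma(j/2)}\,,\qquad
 \Tr\left(e^{-tD_x^{(\alpha,\beta)}}-e^{-tD_x^D}\right)
 \sim\nu\sum_{n=0}^\infty\frac{\rho^n\,t^{\nu n}}{\Gamma(1+\nu n)}\,.
\end{equation}
The functions $\zeta^D$ and $\zeta^{(\alpha,\beta)}-\zeta^D$ extend
meromorphically to $\mathbb C$. Their poles are simple, and can occur
only at the following points, with the following residues:
\begin{align}
 \Res_{s=\frac12-m}\zeta^D(s)&=\frac{(-1)^m}\pi\,c_{2m+1},
 &&m=0,1,2,\dots,\label{resD}\\
 \Res_{s=-\nu n}\big(\zeta^{(\alpha,\beta)}(s)-\zeta^D(s)\big)
 &=-\frac\nu\pi\,\rho^n\sin(\pi\nu n),
 &&n=1,2,3,\dots\label{resdiff}
\end{align}
\end{thm}

\begin{proof}
Take any of the extensions, $D_x^D$ included, and fix $M>1$. Theorem
\ref{thm-res} gives
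\begin{equation}\label{finite}
 T(z)=\sum_pd_p\,z^{-p}+O(z^{-M}),\qquad|\arg z|\leq\tfrac{3\pi}4,
\end{equation}
where the sum is finite and $\frac12\leq p<M$. Let $\mathcal C$ be the
path which comes from infinity along $\arg\xi=-\frac{3\pi}4$, follows
the unit circle through $\xi=1$, and leaves along
$\arg\xi=\frac{3\pi}4$. Cauchy's formula and the loop integral for
$1/\Gamma$ read
\[
 \frac1{2\pi i}\int_{\mathcal C}\frac{e^\xi\,d\xi}{\xi+\ell}=e^{-\ell}
 \quad(\ell\geq-\tfrac12),\qquad
 \frac1{2\pi i}\int_{\mathcal C}e^\xi\,\xi^{-p}\,d\xi
 =\frac1{\Gamma(p)}\,.
\]
For small $t$ we have $t\lambda_n\geq-\frac12$ for all $n$. We may take
$\ell=t\lambda_n$ and sum under the integral, because
$|\xi+\ell|/(1+|\ell|)$ has a positive lower bound for
$\xi\in\mathcal C$ and $\ell\geq-\frac12$. Since $|\xi/t|\geq1/t$ on
$\mathcal C$, Eq.\ (\ref{finite}) yields
\begin{equation}\label{heatfinite}
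 \sum_ne^{-t\lambda_n}
 =\frac1{2\pi i\,t}\int_{\mathcal C}e^\xi\,T(\xi/t)\,d\xi
 =\sum_p\frac{d_p\,t^{p-1}}{\Gamma(p)}+O(t^{M-1}).
\end{equation}
This proves Eq.\ (\ref{heat}).

Next, for $\Re s>\frac12$,
\[
 \zeta(s)=\frac1{\Gamma(s)}\int_0^1t^{s-1}\sum_ne^{-t\lambda_n}\,dt
 +\text{an entire function}.
\]
Indeed, for the positive eigenvalues the omitted integral over
$(1,\infty)$ is entire. An eigenvalue $\lambda\leq0$ contributes an
entire function to $\zeta$, and contributes
$\Gamma(s)^{-1}\sum_{m\geq0}(-\lambda)^m/(m!\,(s+m))$, also entire, to
the first term on the right. By Eq.\ (\ref{heatfinite}), the difference
\[
 \zeta(s)-\frac1{\Gamma(s)}\sum_p\frac{d_p}{\Gamma(p)\,(s+p-1)}
\]
extends holomorphically to $\Re s>1-M$, and $M$ is arbitrary. The
reflection formula $1/(\Gamma(p)\Gamma(1-p))=\sin(\pi p)/\pi$ shows that
the term $d_pz^{-p}$ produces the residue $d_p\sin(\pi p)/\pi$ at
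$s=1-p$. Taking $p=j/2$ gives Eq.\ (\ref{resD}), and taking $p=1+\nu n$
gives Eq.\ (\ref{resdiff}).
\end{proof}

Eqs.\ (\ref{resD}) and (\ref{resdiff}) are Eqs.\ (7.7) and (7.11) of
\cite{FMP}. The second expansion in Eq.\ (\ref{heat}) is their Eq.\
(7.17), where $1/\Gamma(1+\nu n)$ is written as
$-\Gamma(-\nu n)\sin(\pi\nu n)/\pi$. That expression must be read as a
limit when $\nu n$ is an integer, a case which needs no separate
treatment here.

As a check, take $g=1$. Then $F_\nu(k^2)=k^{-1}\sinh k$ and
$F_{-\nu}(k^2)=\cosh k$, so $u_\nu=\coth k$, $u_{-\nu}=\tanh k$ and
$Q=2\coth k\to2=\kappa$. Thus $\rho=\beta/\alpha$, and Eq.\ (\ref{heat})
becomes the familiar expansion for the Robin condition
$\phi'(0)+\rho\,\phi(0)=0$.

\appendix

\section{The limiting case $g=1/2$}\label{app}

According to \cite[Appendix A]{FMP}, for $g=\frac12$ all the extensions
have the same resolvent trace expansion. Kirsten, Loya and Park
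\cite{KLP,KLP2} showed that this is incorrect, and that $\zeta$ has a
logarithmic singularity at $s=0$ whenever $\alpha\neq0$. We derive here
their corrected resolvent expansion: for $\alpha\neq0$,
\begin{equation}\label{log}
 T(z)-T_D(z)=\frac1{z\,(\log z-2\theta)}+O(z^{-\infty}),\qquad
 \theta=\log2-\gamma-\frac\beta\alpha\,,
\end{equation}
where $\gamma$ is Euler's constant.

Eq.\ (\ref{var}) is now replaced by
\[
 \phi(x)=C_1[\phi]\sqrt x+C_2[\phi]\sqrt x\,\log x
 -\int_0^x\sqrt{xy}\,\log(x/y)\,f(y)\,dy,
\]
with the same bounds on the integral, and the factor $2\nu$ in Eq.\
(\ref{W0}) becomes $-1$. A basis of solutions is given by
$x^{\frac12+a}F_a(zx^2)$ and its $a$-derivative, both at $a=0$:
\[
 \sqrt x\,F_0(zx^2),\qquad
 \sqrt x\,\big(F_0(zx^2)\log x-\widetilde F(zx^2)\big).
\]
Here $\widetilde F(z)=\sum_nH_n(z/4)^n/n!^2$ and
$H_n=\sum_{j=1}^n1/j$. The Wronskian of these solutions is $1$, and
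$F=\beta F_0+\alpha\widetilde F$. The proofs of Lemmas \ref{lem-sa} and
\ref{lem-trace} carry over, with the monotone sequence
$\beta+\alpha H_n$ in place of $\beta-\alpha q_n$ and without the claim
about $D_x^N$. So does the proof of Lemma \ref{lem-Ric} for $a=0$. In
particular, Eq.\ (\ref{TD}) holds for $g=\frac12$.

Put $h(k)=\sqrt k\,F_0(k^2)$ and
$P(k)=\log k-\widetilde F(k^2)/F_0(k^2)$. The Wronskian relation reads
$P'=h^{-2}$. Since $h'/h=u_0\to1$, we have $\log h=k+o(k)$. Hence
$P'=O(k^{-\infty})$, and $P=P_\infty+O(k^{-\infty})$ for some constant
$P_\infty$.

For real $k$ use the weights (\ref{weights}) with $\nu=0$, so that
$P=\log k-\langle H_n\rangle$. Let $Y=2(n+1)/k$. As before
$\langle 2n/k\rangle\to1$, so $\langle Y\rangle\to1$. The relation
$(n+1)^2w_{n+1}=\frac14k^2w_n$ gives
$\langle1/Y\rangle=\langle 2n/k\rangle\to1$. From
$1-1/Y\leq\log Y\leq Y-1$ we conclude that $\langle\log Y\rangle\to0$.
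Since $H_n=\log(n+1)+\gamma+O(1/(n+1))$, it follows that
$P_\infty=\log2-\gamma$.

Finally, $F(k^2)=\alpha F_0(k^2)\,(\log k-P(k)+\beta/\alpha)$. The
logarithmic derivative of this identity with respect to $z=k^2$ is Eq.\
(\ref{log}).

\end{document}
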